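\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\CONGEST}{\textsf{CONGEST}}
\newcommand{\bigo}[1]{\mathcal{O}(#1)}
\newcommand{\biglo}[1]{\tilde{\mathcal{O}}(#1)}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\loc}[2]{#1\langle #2\rangle}

\title{Courcelle's Theorem in the \CONGEST{} Model by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Courcelle's theorem, every property definable in monadic second-order logic (MSO) can be tested in linear time on graphs of bounded treewidth. Jauregui, Li, Montealegre and Todinca proved a distributed counterpart: a network of bounded treewidth and diameter $D$ can test any such property of itself in $\biglo{D}$ rounds of the \CONGEST{} model. Their proof rests on a distributed Ford--Fulkerson algorithm, implemented with low-congestion shortcuts.

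We give a short proof that uses neither flows nor shortcuts. The algorithm repeatedly eliminates sets of vertices that pass a local test, and each phase removes a constant fraction of the remaining vertices. It is deterministic and takes $\bigo{(D+\log n)\log n}$ rounds on $n$-vertex networks. The optimization and counting variants follow in the same way.
\end{abstract}

\section{Introduction}

\subsection{Meta-Theorems for Bounded Treewidth}

An algorithmic meta-theorem solves at once all the problems that a given logic can express. Our logic is MSO, whose formulas speak about incidence and quantify over vertices, edges, sets of vertices and sets of edges. It expresses, for instance, 3-colorability and Hamiltonicity. Courcelle~\cite{Cou90} showed that a fixed MSO sentence can be evaluated in linear time on graphs of bounded treewidth. The usual algorithm first finds a tree decomposition, and then passes a constant amount of information along each of its edges.

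\subsection{The Distributed Setting}

In the \CONGEST{} model~\cite{Pel00} the input graph is also the communication network. In each synchronous round, a vertex may send $\bigo{\log n}$ bits to each neighbor. The network \emph{decides} a property if all vertices accept when it holds and some vertex rejects otherwise. On general networks 3-colorability needs a nearly quadratic number of rounds~\cite{ACKP21}. Even on trees, some MSO properties need $\Omega(D)$ rounds, where $D$ is the diameter~\cite{FFMRT24}.

Jauregui, Li, Montealegre and Todinca~\cite{JLMT}, extending a 2018 preprint of Li, matched the latter bound up to polylogarithmic factors on networks of bounded treewidth. Nearly all of their work goes into finding the tree decomposition. They build it from the root down, using balanced separators. These come from minimum vertex cuts, the cuts come from augmenting paths, and the paths are found in an auxiliary bridge graph by means of low-congestion shortcuts.

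\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{JLMT}, with an explicit polylogarithmic factor. Constants hidden by $\bigo{\cdot}$ depend only on $k$ and $\varphi$.

\begin{restatable}{theorem}{mainresult}\label{thm:main}
For every positive integer $k$ and every MSO sentence $\varphi$, some deterministic \CONGEST{} algorithm decides whether $G\models\varphi$ in $\bigo{(D+\log n)\log n}=\biglo{D}$ rounds, on all $n$-vertex networks $G$ of diameter $D$ and treewidth at most $k$. On any other network it either decides correctly or reports that $\tw(G)>k$.
\end{restatable}

The decomposition behind this theorem is built from the leaves up. Throughout the paper we put
\[
s=k+1 \qquad\text{and}\qquad M=(4s+3)!\,.
\]

\begin{restatable}{theorem}{decomposition}\label{thm:dec}
In $\bigo{(D+\log n)\log n}$ rounds, a deterministic \CONGEST{} algorithm either correctly reports that $\tw(G)>k$, or computes sets $V(G)=X_0\supseteq X_1\supseteq\dots\supseteq X_r=\emptyset$, with $r=\bigo{\log n}$, such that for every $i\ge1$ and every component $K$ of $G-X_i$ the \emph{bag}
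\[
\beta_i(K)=(K\cap X_{i-1})\cup N_G(K)
\]
has at most $M$ vertices. For each $i$, every vertex learns whether it lies in $X_i$, and the vertices of each component of $G-X_i$ agree on a leader among them.
\end{restatable}

The bags, arranged by inclusion of the components, form a tree decomposition of logarithmic depth, although we only use the property stated in the theorem. Its width and the dependence of the round complexity on $k$ are worse than in~\cite{JLMT}, where the width is $\bigo{k}$ with an absolute constant. We do not reprove that auxiliary result or the vertex-cut algorithm behind it, since Theorem~\ref{thm:main} needs neither.

Besides BFS trees and the Chernoff bound, the proof quotes two classical facts, both also used in~\cite{JLMT}: graphs of small treewidth have balanced separators, and MSO types can be composed.

\subsection{Structure of the Paper}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:related} says where they come from. The proof starts in Section~\ref{sec:prelim}. Section~\ref{sec:linked} contains three lemmas on graphs, from which Section~\ref{sec:dec} derives Theorem~\ref{thm:dec}. Section~\ref{sec:mso} proves Theorem~\ref{thm:main} and its optimization and counting variants. Section~\ref{sec:conclusion} lists two questions.

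\section{Overview of the techniques}\label{sec:overview}

\paragraph{Communication.}
We keep a shrinking set $X$ of vertices such that every component of $G-X$ has at most $M$ neighbors. Such a component, \emph{taken together with its neighbors}, has diameter $\bigo{D}$, and different components use different edges. So BFS trees do the job of shortcuts. They let the vertices of $X$ compute on the \emph{torso}, the graph on $X$ in which the neighborhood of each component is made a clique.

\paragraph{What to eliminate.}
Removing vertices from $X$ adds cliques to the torso, and careless choices could destroy its small separators. We only remove a set when any separator that splits its neighborhood has to spend enough vertices inside the set. The separator can then exchange these vertices for neighbors of the set without growing. Hence the torso always has balanced separators of size $k+1$. These in turn guarantee linearly many disjoint removable sets of constant size. The separators appear only in the analysis.

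\paragraph{How to find it.}
A random vertex set contains a given small set, and avoids its neighborhood, with constant probability. A fixed list of $\bigo{\log n}$ sets of identifiers replaces the randomness. Each phase tries the whole list and keeps the best outcome.

\section{Other Related Work}\label{sec:related}

To our knowledge, \cite{JLMT} contains the only earlier proof of an $\biglo{D}$ bound for this problem. Graphs of bounded treedepth are treated in~\cite{FFMRT24}. Izumi, Kitamura, Naruse and Schwartzman~\cite{IKNS22} give a randomized top-down construction of a decomposition of width $\bigo{k^2\log n}$, again through vertex cuts and shortcuts.

Our contribution is the elimination rule and its distributed implementation. The ingredients have the following sources. Shrinking a graph of bounded treewidth by local reductions goes back to Arnborg, Courcelle, Proskurowski and Seese~\cite{ACPS93}, and doing so in logarithmically many parallel phases to Bodlaender and Hagerup~\cite{BH98}. Those reductions replace pieces of the graph by other graphs, whereas our vertices always remain processors of the network. Grouping small components by their neighborhoods is common in such arguments; see~\cite{KLS26} for a recent use.

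Our linked sets are a vertex version of the well-linked edge sets used by Korhonen~\cite{Kor24,Kor25} for sequential and dynamic decompositions. Lemmas~\ref{lem:safe} and~\ref{lem:contains} adapt two ideas from that work: well-linked sets can be uncrossed with separations, and a set with small boundary splits into few well-linked sets. Lemma~\ref{lem:many} uses Frederickson's $r$-divisions~\cite{Fre87}. Lemma~\ref{lem:list} is the random separation of Cai, Chan and Chan~\cite{CCC06}, derandomized in the manner of universal sets~\cite{NSS95}. The diameter estimate in Lemma~\ref{lem:agg} resembles the usual bound on the dilation of a shortcut with few blocks~\cite{GH21}. The dynamic programming of Section~\ref{sec:mso} is standard, and is organized much as in~\cite{JLMT}.

\section{Preliminaries}\label{sec:prelim}

The network $G=(V,E)$ is connected and has $n\ge2$ vertices. We identify vertices with their identifiers, which are distinct positive integers of $\bigo{\log n}$ bits. As usual in this model, local computation is free. The algorithm starts by building a BFS tree of $G$ in $\bigo{D}$ rounds~\cite{Pel90}. Over this tree all vertices learn $n$, the largest identifier $U$, and $D$ up to a factor of two. Every later step can thus be given a time budget known to all.

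For a vertex set $A$ of a graph $H$, let $N_H(A)$ be the set of vertices outside $A$ with a neighbor in $A$, and let $N_H[A]=A\cup N_H(A)$. We write $\loc HA$ for the graph with vertex set $N_H[A]$ whose edges are the edges of $H$ with at least one end in $A$. Components are viewed as vertex sets.

\subsection{Treewidth and Separations}

A \emph{separation} of $H$ is a partition $(P,S,Q)$ of $V(H)$, with parts possibly empty, such that no edge joins $P$ to $Q$. Call $H$ \emph{separable} if for every $W\subseteq V(H)$ it has a separation with
\begin{equation}\label{eq:sep}
|S|\le s,\qquad |P\cap W|\le\tfrac23|W|,\qquad |Q\cap W|\le\tfrac23|W|.
\end{equation}
The following is all that we need to know about treewidth.

\begin{proposition}[{\cite[Lemma~7.20]{CFK15}}]\label{prop:sep}
Every graph of treewidth at most $k$ is separable.
\end{proposition}

\subsection{MSO Types}

A \emph{terminal graph} is a graph, possibly empty or with parallel edges, in which some vertices, the \emph{terminals}, are named by distinct identifiers. The \emph{gluing} $J\oplus J'$ is the disjoint union of $J$ and $J'$ with equally named terminals identified; all terminals remain terminals. To \emph{forget} a terminal is to make it an ordinary vertex.

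\begin{proposition}[\cite{Cou90,BPT92,Mak04}]\label{prop:types}
Fix $\varphi$ and $M$. One can assign to each terminal graph $J$ with at most $M$ terminals a \emph{type} $\tau(J)$, consisting of the names of its terminals and $\bigo{1}$ further bits, such that:
\begin{enumerate}
\item $\tau(J)$ determines whether $J\models\varphi$;
\item $\tau(J)$ and $\tau(J')$ determine $\tau(J\oplus J')$, provided that $J\oplus J'$ has at most $M$ terminals;
\item $\tau(J)$ determines the type obtained by forgetting any given terminals.
\end{enumerate}
\end{proposition}

The further bits record which MSO sentences of quantifier rank at most that of $\varphi$ hold in $J$, with the terminals, in increasing order, as constants. Up to equivalence there are finitely many such sentences. Gluing of types is commutative and associative, because gluing of graphs is.

\subsection{Aggregation}

In an \emph{aggregation} over a connected subgraph, each of its vertices holds a value, and all of them learn the combination of these values under a commutative and associative operation. Values and partial results must have $\bigo{\log n}$ bits.

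\begin{lemma}\label{lem:agg}
Let $X\subseteq V$, each vertex knowing whether it lies in $X$. Suppose that every component $K$ of $G-X$ has at most $M$ neighbors, and that its vertices agree on a leader in $K$. Then $m$ independent aggregations can be performed over all the graphs $\loc GK$ simultaneously in $\bigo{D+m}$ rounds.
\end{lemma}

\begin{proof}
We first bound the diameter of the connected graph $\loc GK$. If $N_G(K)=\emptyset$, this graph is $G$. Otherwise, a shortest path of $G$ from a vertex of $K$ to the set $N_G(K)$ stays in $\loc GK$. So $\loc GK$ is covered by at most $M$ of its own balls of radius $D$. A shortest path of $\loc GK$ has at most $2D+1$ vertices in each ball, hence at most $M(2D+1)$ vertices in total.

The graphs $\loc GK$ are pairwise edge-disjoint. Once the vertices outside $X$ announce their leaders to their neighbors, every vertex knows which of its edges belong to which of these graphs. They can therefore work as separate networks. In each of them the leader grows a BFS tree, and the $m$ aggregations are pipelined up the tree and back down.
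\end{proof}

\section{Linked Sets and Separators}\label{sec:linked}

This section is about an arbitrary graph $H$, and we write $N$ for $N_H$. To \emph{eliminate} a set $A$ is to make $N(A)$ a clique and delete $A$.

\begin{definition}
A set $A\subseteq V(H)$ with neighborhood $T=N(A)$ is \emph{linked} if every separation $(P,S,Q)$ of $\loc HA$ satisfies
\[
|S\cap A|\ \ge\ \min\{|P\cap T|,\,|Q\cap T|\}.
\]
It is \emph{good} if it is nonempty and linked, and every component of $H[A]$ has neighborhood $T$.
\end{definition}

For example, every vertex of a path is a good set. A single vertex of degree four is not linked, but two nonadjacent vertices with the same four neighbors form a good set.

\begin{lemma}\label{lem:safe}
Eliminating a linked set from a separable graph gives a separable graph.
\end{lemma}

\begin{proof}
Let $A$ be linked, $T=N(A)$ and $W\subseteq V(H)\setminus A$. Take a separation $(P,S,Q)$ of $H$ satisfying~\eqref{eq:sep}. It restricts to a separation of $\loc HA$, so by symmetry we may assume $|Q\cap T|\le|S\cap A|$. Put
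\[
P'=P\setminus A,\qquad S'=(S\setminus A)\cup(Q\cap T),\qquad Q'=Q\setminus(A\cup T).
\]
The new edges have both ends in $T$, which avoids $Q'$. So $(P',S',Q')$ is a separation of the new graph. It satisfies~\eqref{eq:sep}, because $|S'|\le|S|$, $P'\subseteq P$ and $Q'\subseteq Q$.
\end{proof}

\begin{lemma}\label{lem:contains}
If $|N(A)|\le t$ and no subset of $A$ is good, then $|A|<(t+2)!$.
\end{lemma}

\begin{proof}
We use induction on $t$. A nonempty set without neighbors is good, which settles $t=0$. Let $t\ge1$ and $T=N(A)$. By induction, every subset of $A$ with fewer than $t$ neighbors has at most $a=(t+1)!-1$ vertices.

Let $B$ be the union of the components of $H[A]$ whose neighborhood is all of $T$. For each $v\in T$, the union of the components not adjacent to $v$ has fewer than $t$ neighbors. Hence $|A\setminus B|\le ta$.

If $B$ is nonempty, then $N(B)=T$ and $B$ is not linked, since otherwise it would be good. So $\loc HB$ has a separation $(P,S,Q)$ in which $|S\cap B|$ is smaller than both $|P\cap T|$ and $|Q\cap T|$. The neighbors of $B\cap P$ lie in $(S\cap B)\cup(T\setminus Q)$, a set of fewer than $|T|\le t$ vertices. Thus $|B\cap P|\le a$, and likewise $|B\cap Q|\le a$. This gives $|B|\le2a+t$, and $|A|\le(t+2)a+t<(t+2)!$.
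\end{proof}

\begin{lemma}\label{lem:many}
A separable graph $H$ with $h$ vertices has at least $h/(2M)$ pairwise disjoint good sets $B$ with $|N[B]|\le M$.
\end{lemma}

\begin{proof}
If $1\le h\le M$, take $B=V(H)$. If $h>M$, start with the list consisting of the single set $V(H)$. While the list contains a set $W$ with $|W|>M$, take a separation satisfying~\eqref{eq:sep} and replace $W$ by $W\setminus P$ and $W\setminus Q$. Both new sets have more than $M/3$ vertices, and both are smaller than $W$ because $s<|W|/3$. Each replacement adds one set to the list and increases the sum of the sizes by at most $s$. Every vertex and every edge of $H$ remains inside some set of the list.

We end with sets $W_1,\dots,W_p$ whose sizes lie between $M/3$ and $M$. Thus $p\ge h/M$, and $\sum_i|W_i|<h+sp$. Call a vertex \emph{shared} if it lies in $j\ge2$ of these sets. It then contributes $j-1\ge j/2$ to $\sum_i|W_i|-h$. So shared vertices occur fewer than $2sp$ times in all, and at least $p/2$ of the sets $W_i$ contain at most $4s$ shared vertices.

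For each such $i$, let $A_i$ be the set of unshared vertices of $W_i$. These sets are pairwise disjoint. Every edge with an end in $A_i$ lies inside $W_i$, so $N[A_i]\subseteq W_i$ and $|N(A_i)|\le4s$. Moreover $|A_i|\ge M/3-4s\ge(4s+2)!$. By Lemma~\ref{lem:contains}, $A_i$ contains a good set $B$, and $N[B]\subseteq W_i$ has at most $M$ vertices.
\end{proof}

\section{Distributed construction of the decomposition}\label{sec:dec}

We now prove the following.

\decomposition*

The algorithm maintains a set $X$, initially $V$. The components of $G-X$ are called \emph{clusters}. The \emph{torso} $H$ is obtained from $G[X]$ by making $N_G(L)$ a clique for every cluster $L$. We keep two invariants, which hold initially by Proposition~\ref{prop:sep}.
\begin{itemize}
\item[(I1)] Every cluster has at most $M$ neighbors, and its vertices agree on a leader among them.
\item[(I2)] If $\tw(G)\le k$, then $H$ is separable.
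\end{itemize}

By (I1) and Lemma~\ref{lem:agg}, the vertices of $X$ can run \CONGEST{} algorithms on $H$. Indeed, one aggregation by set union tells $N_G(L)$ to all vertices of $\loc GL$, so each vertex of $X$ learns its neighbors in $H$. To simulate a round on $H$, messages along edges of $G$ are sent directly. The at most $M^2$ messages between vertices of $N_G(L)$ are labeled by sender and recipient, and delivered by another union over $\loc GL$. Hence $m$ independent algorithms of $\bigo{1}$ rounds on $H$ can all be run in $\bigo{D+m}$ rounds on $G$.

\subsection{Trials}

Let $F\subseteq\{1,\dots,U\}$ be a set of identifiers known to all vertices. A component $C$ of $H[X\cap F]$ is \emph{small} if $|N_H[C]|\le M$. A \emph{class} is the union of all small components that have one given neighborhood in $H$. Define
\[
Y_F=\text{the union of the classes that are linked in }H.
\]
We say that $F$ \emph{exposes} a pair $(B,T)$ if $B\subseteq F$ and $T\cap F=\emptyset$.

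\begin{lemma}\label{lem:trial}
The set $Y_F$ has the following properties.
\begin{enumerate}
\item[(a)] If $B$ is good in $H$, $|N_H[B]|\le M$, and $F$ exposes $(B,N_H(B))$, then $B\subseteq Y_F$.
\item[(b)] In $\bigo{1}$ rounds on $H$, every vertex of $X$ learns whether it lies in $Y_F$ and, if so, its component in $H[Y_F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T=N_H(B)$. Each component of $H[B]$ has neighborhood $T$, which avoids $F$, so it is a small component of $H[X\cap F]$. Thus $B$ lies in the class $A$ with neighborhood $T$. Every separation of $\loc HA$ restricts to a separation of $\loc HB$ that divides $T$ in the same way. Since $B$ is linked, so is $A$.

(b) Each $v\in X\cap F$ starts with the graph $\loc H{\{v\}}$. Then, $M$ times, it sends its graph to its neighbors in $F$ and takes the union with the graphs it receives. A graph with more than $M$ vertices is always replaced by the symbol ``large'', and any union involving this symbol is ``large''. At the end, the vertices of each small component $C$ hold $\loc HC$, and the other vertices of $X\cap F$ hold ``large''.

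A class with empty neighborhood is linked. For the other classes, each vertex of a small component $C$ sends $\loc HC$ to its neighbors. If $A$ is a class, the least vertex of $N_H(A)$ is adjacent to every component of $A$, so it learns all of $\loc HA$. It tests whether $A$ is linked and answers the senders. The answer spreads through each component in $M$ more steps. All messages have $\bigo{\log n}$ bits.
\end{proof}

\begin{lemma}\label{lem:list}
There is a list $\cF$ of $m=\bigo{\log n}$ subsets of $\{1,\dots,U\}$ such that every pair $(B,T)$ of disjoint subsets of $\{1,\dots,U\}$ with $|B|+|T|\le M$ is exposed by at least $2^{-M-1}m$ members of $\cF$.
\end{lemma}

\begin{proof}
Choose $m=\lceil 2^{M+3}M\ln(2U+2)\rceil$ subsets uniformly and independently. Each exposes a given pair with probability at least $2^{-M}$. By the Chernoff bound, the pair is exposed too rarely with probability at most $\exp(-2^{-M-3}m)\le(2U+2)^{-M}$. There are at most $(2U+1)^M$ pairs, so some choice works for all of them.
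\end{proof}

All vertices know $U$, so they can take the lexicographically first such list without communicating.

\subsection{Phases}

\begin{center}
\fbox{\parbox{0.9\textwidth}{
\emph{One phase of the algorithm}
\begin{enumerate}
\item Compute $Y_F$ for every $F\in\cF$.
\item Count the vertices of each $Y_F$ over the BFS tree of $G$. Let $Y$ be the largest of these sets, taking the first in case of a tie.
\item Replace $X$ by $X\setminus Y$, and update the leaders.
\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Let $X_i$ be the set $X$ after $i$ phases. Consider one phase, and let $X$, $H$ and the clusters refer to its start.

\emph{The new clusters.}
The components of $H[Y]$ are the small components that make up the linked classes. Let $C$ be one of them, and let $K$ be the union of $C$ and the clusters adjacent to $C$. By the definition of the torso, $G[K]$ is connected and $N_G(K)=N_H(C)\subseteq X\setminus Y$. So $K$ is a cluster after the phase, and its bag is $N_H[C]$, which has at most $M$ vertices. Its leader will be the least vertex of $C$, which one aggregation over the old clusters announces to the rest of $K$. Clusters with no neighbor in $Y$ keep their vertices, neighbors and leader, and their bag is their neighborhood. This proves (I1) and the bound on the bags.

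\emph{The new torso.}
If an old cluster $L$ is absorbed into $K$, then $N_G(L)\setminus Y\subseteq N_H(C)$. Hence the new torso is $H-Y$ with $N_H(C)$ made a clique for each component $C$ of $H[Y]$. The components of a class all have the neighborhood of that class, so the same graph is obtained by eliminating the linked classes one after another. Distinct classes are disjoint and nonadjacent. Eliminating one of them therefore leaves $\loc HA$ unchanged for every other class $A$, and a linked class stays linked until its turn. Lemma~\ref{lem:safe} now gives (I2).

\emph{Progress.}
Suppose that $\tw(G)\le k$. By (I2) and Lemma~\ref{lem:many}, $H$ has at least $|X|/(2M)$ disjoint good sets $B$ with $|N_H[B]|\le M$. By Lemma~\ref{lem:list} and averaging, some $F\in\cF$ exposes $(B,N_H(B))$ for at least a fraction $2^{-M-1}$ of them. By Lemma~\ref{lem:trial}(a), these nonempty sets all lie in $Y_F$. So
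\[
|Y|\ge\varepsilon|X|,\qquad\text{where }\varepsilon=\frac{1}{2^{M+2}M}.
\]
We run $r=\lfloor\varepsilon^{-1}\ln n\rfloor+1$ phases. If $\tw(G)\le k$, then $|X_r|\le n(1-\varepsilon)^r<1$. The vertices check over the BFS tree whether $X_r$ is empty, and report $\tw(G)>k$ if it is not.

\emph{Rounds.}
Step~1 runs $m$ independent algorithms of $\bigo{1}$ rounds on $H$, by Lemma~\ref{lem:trial}(b). Step~2 pipelines $m$ sums over a BFS tree, and Step~3 is one aggregation. All of this relies only on (I1), which holds whatever the treewidth of $G$. Each phase thus takes $\bigo{D+m}=\bigo{D+\log n}$ rounds.
\end{proof}

\section{Deciding, optimizing and counting in MSO}\label{sec:mso}

\subsection{Decision}

\mainresult*

\begin{proof}
Run the algorithm of Theorem~\ref{thm:dec}, and stop if it reports large treewidth. Otherwise order the vertices by the phase in which they leave $X$, breaking ties by identifier. Let $J_v$ be the star formed by $v$ and its edges to later neighbors in $G$, with all its vertices as terminals. Each vertex $v$ learns $J_v$ by asking its neighbors for their phases.

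For $i=1,\dots,r$ and each component $K$ of $G-X_i$, the leader of $K$ will compute the type of $\loc GK$ with terminal set $N_G(K)$. Consider the following \emph{pieces}:
\begin{itemize}
\item the graphs $\loc GL$ with terminal set $N_G(L)$, for the components $L\subseteq K$ of $G-X_{i-1}$;
\item the stars $J_v$, for $v\in K\cap X_{i-1}$.
\end{itemize}
Each edge of $\loc GK$ lies in exactly one piece. Indeed, if it has an end outside $X_{i-1}$, it lies in $\loc GL$ for the component $L$ of that end. Otherwise it lies in the star of its earlier end, which belongs to $K\cap X_{i-1}$. The pieces cover $N_G[K]$, they share only terminals, and their terminals together form $\beta_i(K)$. So $\loc GK$ is obtained by gluing the pieces and then forgetting the terminals outside $N_G(K)$. No partial gluing has more than $|\beta_i(K)|\le M$ terminals.

By induction, the type of each $\loc GL$ is known to the leader of $L$. The type of $J_v$ is known to $v$. Let all other vertices of $\loc GK$ hold the type of the empty graph. By Proposition~\ref{prop:types}, gluing these types is an aggregation over $\loc GK$. A second aggregation tells $N_G(K)$ to the leader of $K$, which then forgets the other terminals. By Lemma~\ref{lem:agg}, this takes $\bigo{D}$ rounds for all components $K$ together.

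For $i=r$ the only component is $V$. Its leader obtains the type of $G$, which determines whether $G\models\varphi$, and broadcasts the answer. The $r$ levels add $\bigo{D\log n}$ rounds to those of Theorem~\ref{thm:dec}.
\end{proof}

\subsection{Optimization and Counting}

The two extensions proved in~\cite{JLMT} follow by replacing types with tables.

\begin{theorem}
Fix $k$ and an MSO formula $\varphi(Z)$ with one free set variable. Let $G$ have treewidth at most $k$, and polynomially bounded integer weights on its vertices and edges. In $\bigo{(D+\log n)\log n}$ rounds, a deterministic \CONGEST{} algorithm marks a set $Z$ of maximum weight with $G\models\varphi(Z)$, or finds that there is none. Given a bound $\sigma\ge1$ on the number of sets satisfying $\varphi$, it counts them in $\bigo{D\log\sigma}$ further rounds.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:types} also holds for terminal graphs with a marked set $Z$ of vertices and edges~\cite{BPT92}. The type then records which terminals are marked, and two types are \emph{compatible} if they agree on their common terminals. The markings of $J\oplus J'$ correspond bijectively to the pairs of markings of $J$ and $J'$ with compatible types.

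Charge the weight of $v$ and the weights of the edges of $J_v$ to the star $J_v$, so that every weight is charged exactly once. A graph built from stars inherits their charges. Its \emph{table} gives, for each type, the largest charged weight of a marking of that type, or $-\infty$ if there is none. A table has $\bigo{1}$ entries of $\bigo{\log n}$ bits. Under gluing, each entry is a maximum of sums over compatible pairs of types. Under forgetting, it is a maximum over the types that are merged. So the proof of Theorem~\ref{thm:main} computes the table of $G$, and the final leader picks the best type that satisfies $\varphi$.

These operations form a tree whose leaves are the stars, and each table is sent only from the vertex that computes it to the vertex that uses it. We replay these messages in reverse order. An operation that is told the type chosen for its result chooses types for its operands that attain the maximum. Finally each vertex $v$ picks a best marking of $J_v$ of the type it receives, and tells its neighbors. By compatibility these markings agree, and their union is an optimal set.

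For counting, let each entry be the number of markings of its type modulo $\sigma+1$, and replace maxima by sums and sums by products. The answer is the sum of the final entries whose types satisfy $\varphi$. Tables now have $\bigo{\log n+\log\sigma}$ bits, so each of the $\bigo{\log n}$ levels takes $\bigo{D+D\log\sigma/\log n}$ rounds.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The distributed form of Courcelle's theorem follows from one local elimination rule, with all communication carried by edge-disjoint BFS trees. Each of our logarithmically many phases may spend $\Theta(D)$ rounds. Can they be overlapped, so as to reach $\bigo{D}+\mathrm{polylog}(n)$ rounds? Our construction also pays a factor $2^{\bigo{M}}$, where $M=(4k+7)!$. Can an elimination rule of this kind match the factor $k^{\bigo{k}}$ of~\cite{JLMT}?

\end{document}
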